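\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newenvironment{Restate}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Counting Reverses to the Plus Construction]{Counting Reverses to the Plus Construction and Pseudo-Collars with a Given Fundamental Group at Infinity}
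\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rolland realized split extensions with finitely presented superperfect kernel by 1-sided s-cobordisms, and stacked these into uncountably many pseudo-collars with different fundamental groups at infinity. We show that the groups can be held fixed. Each such extension with non-trivial kernel has infinitely many realizations, on every closed manifold of dimension at least 5 with the appropriate fundamental group. Every pseudo-collar of dimension at least 7 with non-stable fundamental group at infinity is one of continuum many which have the same boundary and the same inverse sequence of fundamental groups, and no two of which are properly homotopy equivalent at infinity. The latter statement needs no further hypothesis on the groups. It is false in dimensions 4 and 5. In dimension 6 we prove it when the kernels are finitely generated or the groups are sofic.
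\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

In this paper we count the ways of reversing Quillen's plus construction, once or infinitely often, when the initial manifold and all of the fundamental groups are prescribed. Manifolds are smooth and connected throughout.

A \emph{1-sided h-cobordism} on a closed manifold $M$ is a compact cobordism $(W,M,M_-)$ for which $M\hookrightarrow W$ is a homotopy equivalence. It is a \emph{1-sided s-cobordism} if this equivalence is simple. By duality, $M_-\hookrightarrow W$ is a $\BZ\pi_1(W)$-homology equivalence, and $\pi_1(M_-)\to\pi_1(W)=\pi_1(M)$ is an epimorphism with perfect kernel \cite{Guilbault}. We say that $W$ \emph{realizes} this epimorphism.

\begin{Definition}
A \textbf{pseudo-collar} on $M^n$ is an infinite stack $N^{n+1}=W_1\cup W_2\cup\cdots$ of 1-sided h-cobordisms $(W_j,M_{j-1},M_j)$ with $M_0=M$. Its \textbf{tower} is the sequence
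\[
G_0\twoheadleftarrow G_1\twoheadleftarrow G_2\twoheadleftarrow\cdots,\qquad G_j=\pi_1(M_j),
\]
and its \textbf{kernels} are the perfect groups $P_j=\ker(G_j\to G_{j-1})$. The tower is \textbf{stable} if $P_j=1$ for all large $j$.
\end{Definition}

These are the pseudo-collars of Guilbault \cite{Guilbault}, with a chosen decomposition. The tower represents the fundamental group at infinity.

Rolland \cite[Theorem 1.1]{Rolland1} proved that, for $n\ge6$, every split epimorphism onto $\pi_1(M^n)$ with finitely presented superperfect kernel $S$ is realized by a 1-sided s-cobordism. (\emph{Superperfect} means $H_1(S)=H_2(S)=0$.) For $\pi_1(M)=\BZ$ he then built uncountably many pseudo-collars on $M$, no two homeomorphic at infinity, with every kernel equal to $V*V$, where $V$ is Thompson's group \cite[Theorem 1.2]{Rolland1}. In \cite{Rolland2} he replaced $V$ by a class of centerless, Hopfian, co-Hopfian, freely indecomposable superperfect groups. In both papers, as in the older examples of Curtis and Kwun \cite{CK}, the ends differ because their fundamental groups at infinity differ. This leaves the following question.

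\begin{Problem}[Counting Problem]
Fix $M$. How many 1-sided s-cobordisms on $M$ realize a given epimorphism? How many different ends occur among the pseudo-collars on $M$ with a given tower?
\end{Problem}

Notes:
\begin{itemize}
\item In the forward direction there is little choice. For $n\ge5$, Su and Ye \cite{SuYe} showed that $W$ is determined by $M_-$, the kernel and a Whitehead torsion.
\item There are only countably many compact manifolds, so the two answers are at most $\aleph_0$ and $2^{\aleph_0}$.
\item For $n\ge5$, a pseudo-collar with stable tower has a collared end \cite{Siebenmann}. So stable towers account for only countably many ends. For the variety that already occurs among homology spheres and their collared ends, see Dror \cite{Dror} and Kim \cite{Kim}.
\end{itemize}

Our main results say that the upper bounds are attained.

\begin{Theorem}[Infinitely Many 1-sided s-Cobordisms]\label{thm:cob}
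Let $M^n$ be closed, $n\ge5$, and let $\Phi:G\to\pi_1(M)$ be an epimorphism with $G$ finitely presented and with perfect kernel $S\ne1$. Suppose that $S$ contains a non-trivial finitely generated perfect subgroup, or that $G$ is sofic. If one 1-sided s-cobordism on $M$ realizes $\Phi$, then infinitely many do, no two of which have homotopy equivalent boundaries $M_-$. This is the case whenever $\Phi$ splits and $S$ is superperfect.
\end{Theorem}

\begin{Theorem}[Continuum Many Pseudo-Collars with the Same Boundary and the Same Pro-$\pi_1$]\label{thm:main}
Let $N^{n+1}$, $n\ge6$, be any pseudo-collar whose tower is not stable. Then there are $2^{\aleph_0}$ pseudo-collars with the same boundary and the same tower as $N$, no two of which are properly homotopy equivalent at infinity. The same holds for $n=5$ if every $P_j$ is finitely generated, or if every $G_j$ is sofic.
\end{Theorem}

In particular, no two of them are homeomorphic at infinity. So for $n\ge6$, a tower which occurs on $M$ belongs to uncountably many ends if and only if it is not stable.

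\begin{Corollary}\label{cor:split}
Let $M^n$ be any closed manifold, $n\ge5$. Let $\pi_1(M)=G_0\twoheadleftarrow G_1\twoheadleftarrow\cdots$ be any sequence of finitely presented groups and split epimorphisms with non-trivial, finitely generated, superperfect kernels. Then it is the tower of $2^{\aleph_0}$ pseudo-collars on $M$, no two of which are homeomorphic at infinity.
\end{Corollary}

Taking $G_j=\pi_1(M)\times S^j$, we see that in Rolland's second theorem $M$ may be arbitrary, and $V*V$ may be replaced by any non-trivial finitely presented superperfect group $S$. No other finitely presented group works for $M=\BS^1\times\BS^{n-1}$, because $\pi_2(M)\cong H_2(M_1;\BZ G_0)$ maps onto $H_2(P_1)$. The dimension restriction cannot be dropped either.

\begin{Theorem}[Rigidity in Low Dimensions]\label{thm:low}
For $n=3,4$ there is a pseudo-collar $N$ on the torus $T^n$, with all kernels non-trivial, such that every pseudo-collar on $T^n$ with the same tower is properly homotopy equivalent to $N$.
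\end{Theorem}

The difficulty in Theorem \ref{thm:main} is that we know nothing about $N$ or about the automorphisms of its fundamental group at infinity, so any feature added to $N$ might be present already. We encode a compact subset $K$ of $\varprojlim G_j$ in a Whitehead product, and use two more Whitehead products to make the encoding rigid. We then show that one end can encode only countably many homeomorphism types of $K$.

Some of the ingredients are borrowed. Lemma \ref{lem:exist} follows the outline of Rolland's construction. Existence results for kernels built from finitely generated perfect groups go back to Hausmann and Vogel \cite{Hausmann,HV}, and what is new in Theorem \ref{thm:cob} is the count. Our grafting operation is a form of the satellite construction for knots, and the patterns of Section \ref{sec:top} follow Kervaire's realization of knot modules \cite{Kervaire}. The rigidity argument was suggested by Harrison's theorem that forms of degree at least three decompose uniquely \cite{Harrison}.

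\section{A Handlebody-Theoretic Modification of 1-sided h-Cobordisms}

Throughout this section $n\ge5$. We begin with existence.

\begin{Lemma}\label{lem:exist}
Let $M^n$ be closed, let $Q=\pi_1(M)$, and let $G=S\rtimes Q$ be finitely presented with $S$ superperfect. Then some 1-sided s-cobordism on $M$ realizes $G\to Q$.
\end{Lemma}

\begin{proof}
Present $G$ as a quotient of $Q*F$, where $F$ is a finitely generated free group mapping into $S$. The finitely many relators die under the retraction $Q*F\to Q$. So surgeries on $0$- and $1$-spheres, performed on the identity normal map of $M$, give a cobordism $Z$ on $M$ with $\pi_1(Z)=G$ and a retraction $r:Z\to M$ covered by a map of stable tangent bundles.

Since $H_1(Z,M;\BZ Q)=H_1(S)=0$, the module $H_2(Z,M;\BZ Q)$ is finitely generated and stably free. Make it free by adding trivial 2-handles. It is a quotient of $H_2(Z;\BZ Q)$, hence of $\pi_2(Z)$, because $H_2(S)=0$. Lift a basis to $\pi_2(Z)$, and subtract from each lift its image under $r$. The resulting classes lie in $\ker r_*$, so they are represented by disjoint framed 2-spheres in the right-hand boundary. Attaching 3-handles along them gives a cobordism $(Z',M,M_-)$ with $H_*(Z',M;\BZ Q)=0$. The dual handles have index at least 3, so $\pi_1(M_-)=\pi_1(Z')=G$.

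The manifold plus construction \cite[Theorem 3.1]{GT} gives a 1-sided h-cobordism $(W',M^+,M_-)$ realizing $G\to Q$. Then $Z'\cup_{M_-}W'$ is an h-cobordism from $M$ to $M^+$, since both ends carry its fundamental group $Q$ and its $\BZ Q$-homology relative to $M$ vanishes. Attaching a second copy of $W'$ along $M^+$ gives a 1-sided h-cobordism on $M$ realizing $G\to Q$. The splitting makes $\mathrm{Wh}(G)\to\mathrm{Wh}(Q)$ onto, so the torsion can be cancelled by attaching an h-cobordism along $M_-$.
\end{proof}

\begin{Lemma}[Replacing a Tube]\label{lem:tube}
Let $(W,M,M_-)$ be a 1-sided h-cobordism containing a product $X\times I$ running from $M$ to $M_-$, where $X^n$ is a compact handlebody with handles of index at most $n-3$. Let $E$ be a compact manifold with $\partial E=\partial X$. Then replacing $X\times I$ by $E\times I$ gives a 1-sided h-cobordism, which is a 1-sided s-cobordism if $W$ is.
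\end{Lemma}

\begin{proof}
Let $W^\circ$ and $M^\circ$ be the closed complements of the tube in $W$ and $M$. By general position both have fundamental group $\pi_1(W)$. The pairs $(W^\circ,M^\circ\cup\partial X\times I)$ and $(W,M\cup X\times I)$ have the same cellular chain complex over $\BZ\pi_1(W)$. So $M^\circ\cup\partial X\times I\hookrightarrow W^\circ$ is a homotopy equivalence with torsion $\tau(W,M)$. Now glue $E\times I$ to both spaces and use the sum theorem for torsion \cite{Cohen}.
\end{proof}

Let $N$ be a pseudo-collar, with a base ray crossing each $W_j$ in an arc. Put
\[
N_j=W_{j+1}\cup W_{j+2}\cup\cdots\simeq M_j,\qquad \CG=\varprojlim G_j,\qquad \BZ[[\CG]]=\varprojlim\BZ G_j .
\]

\begin{Definition}
A \textbf{pattern} is a compact manifold $Y^n$ obtained from an orientable 1-handlebody $\Gamma$ by attaching handles of indices $2,\dots,n-2$ without changing the fundamental group $F=\pi_1(\Gamma)$. We shrink $\Gamma$ into $\Int Y$. A \textbf{relation} is a finite formal sum $\sum c_i\omega_i$, where $c_i\in\BZ[[\CG]]$ and the $\omega_i\in\pi_2(\partial Y)$ are classes on which $w_2(Y)$ vanishes.
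\end{Definition}

The base points of $\partial Y$ and $\Gamma$ are joined by a fixed path in $Y$.

\begin{Proposition}[Grafting]\label{prop:graft}
Suppose we are given a pattern $Y$, a homomorphism $\phi:F\to\ker(\CG\to G_0)$, and a finite set of relations, which must be empty if $n=5$. Then there are a pseudo-collar $N'$ and spaces $U_0\supset U_1\supset\cdots$, with $U_j$ containing $N_j$ and $N'_j$, such that:
\begin{enumerate}
\item The inclusions $N_j\to U_j\leftarrow N_j'$ induce isomorphisms on $\pi_1$. So $N'$ has the same tower as $N$.
\item Up to homotopy relative to $N_j$, the space $U_j$ is $N_j\cup_\Gamma Y$ with one 3-cell attached along each relation. Here $\Gamma\to N_j$ induces $\phi$.
\item $N'$ contains $Y\times[0,\infty)$, with $Y\times[j,\infty)\subset N'_j$. The copy $Y\times\{j\}$ is homotopic in $U_j$ to the copy of $Y$ in \textup{(2)}, and the relations vanish in $\pi_2(N'_j)$.
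\item If the cells in \textup{(2)} form an acyclic $\BZ G_0$-complex $C_*(U_0,N_0)$ with zero torsion, then $N'$ is a pseudo-collar on $M$.
\end{enumerate}
If $W_j$ is a 1-sided s-cobordism, so is $W_j'$.
\end{Proposition}

\begin{proof}
First embed $\Gamma\times[0,\infty)$ in $N$ around the base ray, so that $\Gamma\times[j-1,j]\subset W_j$ and $\Gamma\times\{j\}\subset M_j$ induces $F\to\CG\to G_j$. To do so, start with $\Gamma$ inside a ball in $M_0$. Given the embedding in $M_{j-1}$, each core loop of $\Gamma$ is homotopic in $W_j$, along the base ray, to a loop in $M_j$ representing its prescribed image. General position turns these homotopies into an embedding of the product of the core with $I$, and the thickening extends from the left end.

Write $\partial(Y\times I)=Y\cup\overline Y$, where $Y=Y\times\{1\}$ and $\overline Y$ is the closure of the rest. Regard $\Gamma$ as lying in $Y\times\{0\}\subset\overline Y$. Glue $Y\times I\times[0,\infty)$ to the top of $N\times I$ along $\Gamma\times[0,\infty)$. The new top arises from $N$ by replacing $\Gamma$ with $\partial(Y\times I)\setminus\Int\Gamma$ all along the tube. By Lemma \ref{lem:tube} it is a pseudo-collar.

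Deleting $\Int\Gamma$ does not change fundamental groups, and $\pi_1(\partial\Gamma)=F$. Also $\pi_1(\partial(Y\times I))=F$, because the dual handles of $Y\times I$ have index at least 3. By van Kampen's theorem the new $j$th cross-section has fundamental group $G_j$. So does its part $M_j^\flat$ outside $\Int Y$. The corresponding part $W_j^\flat$ of the new $j$th cobordism has fundamental group $G_{j-1}$.

Now suppose there are relations, so that $n\ge6$. Each relation defines classes in $\pi_2(M_{j-1}^\flat)$ and $\pi_2(M_j^\flat)$ which agree in $\pi_2(W_j^\flat)$. By general position, the relations are therefore represented by disjoint copies of $\BS^2\times[0,\infty)$ which miss $Y\times[0,\infty)$ and meet $W_j^\flat$ in $\BS^2\times[j-1,j]$. Their normal bundles are trivial, since $w_2$ vanishes on them. Attach $D^3\times D^{n-2}\times[0,\infty)$ along each. Call the resulting manifold $U$, its top $N'$, and its part from the $j$th level onwards $U_j$. Lemma \ref{lem:tube} applies again, and surgery on 2-spheres does not change $\pi_1$.

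This proves (1), (2), the statement about s-cobordisms, and the assertions in (3) about $Y$. In $M_j^\flat$, a relation is homotopic to a parallel copy of its surgery sphere. Since $3+2<n$, the homotopy may be taken to miss all of the surgery spheres. So the relation vanishes after surgery, which completes (3). Under the hypothesis of (4), the slice of $U$ at level $0$ is an s-cobordism from $M$ to $\partial N'$, hence a product.
\end{proof}

\section{Some Preliminaries on Cohomology at Infinity}\label{sec:prelim}

\begin{Definition}
Two pseudo-collars are \textbf{properly homotopy equivalent at infinity}, or briefly \textbf{equivalent}, if there are proper maps in both directions, defined on closed neighborhoods of infinity, whose composites are properly homotopic to the inclusions on smaller such neighborhoods.
\end{Definition}

Give $\CG$ the inverse limit topology. A \emph{quotient} of $\CG$ will always mean a quotient by an open normal subgroup, that is, one factoring through some $G_j$. A \emph{$\CG$-module} will always mean a module over such a quotient. For a $\CG$-module $B$ put
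\[
H^*_\infty(N;B)=\varinjlim_j H^*(N_j;B).
\]
If $H$ is a quotient of $G_j$, then the maps $C_*(N_l;\BZ H)\to C_*(N_j;\BZ H)$, $l\ge j$, are chain homotopy equivalences. Write $C(N;H)$ for the common chain homotopy type, which is that of $C_*(M_j;\BZ H)$.

Because the bonding maps are onto, any two proper rays in $N$ are properly homotopic \cite[Section 16.1]{Geoghegan}. So an equivalence may be made to preserve base rays. It then induces an isomorphism of the topological groups $\CG$. With respect to this isomorphism it identifies the complexes $C(N;H)$, and it identifies the groups $H^*_\infty(N;B)$ naturally in $B$ and compatibly with cup products.

The next proposition contains all of the geometry needed for Theorem \ref{thm:main} when $n\ge6$.

\begin{Proposition}\label{prop:cup}
Let $n\ge6$, $g\in\ker(\CG\to G_0)$ and $a\in\BZ[[\CG]]$. Let $f,h\in\BZ[t]$ satisfy $f(1)=h(1)=1$. For a $\CG$-module $B$ put $B_f=\{b\in B\mid f(g)b=0\}$. There is a pseudo-collar $N^a$ with the same boundary and tower as $N$, together with homomorphisms
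\begin{gather*}
\ev:H^2_\infty(N^a;B)\to B_f^{\,2},\qquad \st:B_f^{\,2}\to H^2_\infty(N^a;B),\\
\res:H^4_\infty(N^a;B)\to(B/h(g)B)^3,
\end{gather*}
natural in $B$, with the following properties.
\begin{enumerate}
\item $\ev\circ\st$ is the identity.
\item If $\ev(\xi)=(b_1,b_2)$ and $\ev(\eta)=(c_1,c_2)$, then
\[
\res(\xi\cup\eta)=(2b_1\otimes c_1,\ 2b_2\otimes c_2,\ b_1\otimes ac_2+ab_2\otimes c_1).
\]
\item Let $\xi,\eta$ lie in the image of $\st$, and let $\kappa:B\otimes B\to B'$ be a map of $\CG$-modules. If $\res\kappa_*(\xi\cup\eta)=0$, then $\kappa_*(\xi\cup\eta)=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\Sigma$ be $\BS^2\times\BS^2$ with an open disk removed. Take the boundary connected sum of $\BS^1\times D^{n-1}$, three copies of $\Sigma\times D^{n-4}$ and three copies of $\BS^3\times D^{n-3}$. Let $t$ generate its fundamental group. Let $\sigma_i,\tau_i$ be the two 2-spheres of the $i$th copy of $\Sigma$, pushed into $\Sigma\times\BS^{n-5}$, and let $\zeta_i$ be the $i$th 3-sphere.

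In the boundary, the $i$th sphere $\partial\Sigma\times\{0\}$ represents the Whitehead product $[\sigma_i,\tau_i]$, and $\zeta_i$ has arbitrarily many disjoint parallel copies. The boundary has dimension at least 5, so arcs can be made to miss all of these spheres and one another. Tubing along arcs gives three disjoint embedded 3-spheres representing $[\sigma_i,\tau_i]-h(t)\zeta_i$ and missing the six 2-spheres. Every vector bundle over $\BS^3$ is trivial, so we may attach 4-handles along them. The result is a pattern $Y$, with framed spheres $\sigma_i,\tau_i$ in $\partial Y$.

For a $\BZ[t^{\pm1}]$-module $B$, cellular cochains give $H^2(Y;B)=B^6$, by evaluation on the six spheres, and
\[
H^4(Y,\Gamma;B)=H^4(Y;B)=(B/h(t)B)^3 .
\]
Collapsing the $\zeta_i$ maps $Y$ to the wedge of $\BS^1$ with three copies of $\BS^2\times\BS^2$, inducing an isomorphism on $H^2$. So the $i$th coordinate of a cup product in $Y$ is
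\begin{equation}\label{eq:cup}
(\xi\cup\eta)_i=\xi(\sigma_i)\otimes\eta(\tau_i)+\xi(\tau_i)\otimes\eta(\sigma_i).
\end{equation}

Let $N^a$ be the result of grafting $Y$, with $\phi(t)=g$ and with the six relations
\begin{equation}\label{eq:rel}
f(g)\sigma_1,\quad f(g)\sigma_2,\quad \tau_1-\sigma_1,\quad\tau_2-\sigma_2,\quad\sigma_3-\sigma_1,\quad\tau_3-a\sigma_2 .
\end{equation}
In $\BZ G_0$ we have $f(g)=h(g)=1$. So the 4-cells cancel the $\zeta_i$ algebraically, and the relations form a unitriangular matrix. By Proposition \ref{prop:graft}(4), $N^a$ is a pseudo-collar on $M$.

Define $\ev(\xi)=(\xi(\sigma_1),\xi(\sigma_2))$, and let $\res$ be restriction to $Y$. These are defined on the direct limit because $Y\times[j,\infty)\subset N^a_j$. The relations \eqref{eq:rel} vanish in $\pi_2(N_j^a)$. Hence $\ev$ takes values in $B_f^{\,2}$, and \eqref{eq:cup} becomes (2).

The pair $(U_j,N_j)$ has no cells below dimension 2. So, for a $G_j$-module $B$, the group $H^2(U_j,N_j;B)$ consists of the functions on the six spheres which annihilate \eqref{eq:rel}. Evaluation on $\sigma_1,\sigma_2$ identifies it with $B_f^{\,2}$, compatibly as $j$ increases. Restriction to $N_j^a$ now defines $\st$, and (1) holds.

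Finally, the class in (3) is the restriction of a class in $H^4(U_j,N_j;B')$. This group injects into $H^4(Y,\Gamma;B')=H^4(Y;B')$, because $U_j$ is obtained from $N_j\cup_\Gamma Y$ by attaching only 3-cells. This proves (3).
\end{proof}

\section{Some Algebraic Lemmas, Part 1}\label{sec:alg1}

In this section and the next, $N^{n+1}$ is a pseudo-collar with $n\ge6$ whose tower is not stable. Here we choose the data $g,f,h,a$. An extension of a perfect group by a perfect group is perfect. So $\ker(G_l\to G_j)$ is always perfect, and for fixed $j$ it is non-trivial when $l$ is large.

\begin{Lemma}\label{lem:data}
There are an index $k$, an element $g\in\ker(\CG\to G_0)$, a countable field $\BF$ of characteristic other than $2$, an element $\lambda\in\BF^\times$, and $f,h\in\BZ[t]$ with $f(1)=h(1)=1$, such that:
\begin{enumerate}
\item[(a)] $f$ splits over $\BF$ with simple non-zero roots, one of which is $\lambda$. For every root $\mu$ we have $h(\mu^2)=0$, and $\mu\cdot\mu$ is the only way of writing $\mu^2$ as a product of two roots.
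\item[(b)] If $g^m=1$ in $G_k$, then $\lambda^m=1$.
\item[(c)] Either $g$ has infinite order in $G_k$ and $\operatorname{char}\BF=0$; or $g\ne1$ in $G_k$, and there is a prime $q\ne\operatorname{char}\BF$ such that $g$ has $q$-power order in every $G_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose some $\ker(G_k\to G_0)$ has an element of infinite order. Let $g\in\CG$ be any lift of it, and take
\[
\BF=\mathbb{Q}(\sqrt5),\quad\lambda=\tfrac{1+\sqrt5}{2},\quad f=1+t-t^2,\quad h=-1+3t-t^2 .
\]
The products of two roots of $f$ are $(3\pm\sqrt5)/2$ and $-1$, which gives (a).

Otherwise all of these kernels are torsion groups. Choose $k$ with $\ker(G_k\to G_0)\neq1$. This group is not abelian, so it does not have exponent 2. Hence it has an element whose order $d\ge3$ is a power of a prime $q$. Under an epimorphism of torsion groups, elements of $q$-power order lift to elements of $q$-power order. Lifting repeatedly gives $g$. Choose a prime $p\equiv1\pmod d$, put $\BF=\BF_p$, and let $\lambda$ have order $d$. Since $\lambda,\lambda^2\ne1$, there are integers $c,c'$ such that $f=1+c(t-1)$ vanishes at $\lambda$ and $h=1+c'(t-1)$ vanishes at $\lambda^2$.
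\end{proof}

We fix these choices, and use the same letter for an element of $\CG$ and its images.

\begin{Lemma}\label{lem:ito}
Let $P\ne1$ be a perfect normal subgroup of a group $H$, and let $g,z\in H$. Then $Pz$ is not contained in the double coset $\cyc gz\cyc g$.
\end{Lemma}

\begin{proof}
Otherwise $P\subset AB$, where $A=\cyc g$ and $B=z\cyc gz^{-1}$. Put $X=AP\cap BP$, $A_1=A\cap X$ and $B_1=B\cap X$. If $\alpha\beta\in P$ with $\alpha\in A$ and $\beta\in B$, then $\alpha,\beta\in X$. So $P\subset A_1B_1$. Since $P\le X\le AP$, we have $X=A_1P$, and therefore $X=A_1B_1$. By It\^o's theorem \cite{Ito}, a group which is the product of two abelian subgroups is metabelian. But $X$ contains $P$.
\end{proof}

\begin{Lemma}\label{lem:cantor}
There are a Cantor set $\mathcal C\subset\ker(\CG\to G_k)$ and indices $k=l_0<l_1<\cdots$ such that distinct elements of the image of $\mathcal C$ in $G_{l_m}$ lie in distinct double cosets of $\cyc g$. For every non-empty closed $K\subset\mathcal C$ there is $a_K\in\BZ[[\CG]]$ whose image in each $\BF G_{l_m}$ has support exactly the image of $K$.
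\end{Lemma}

\begin{proof}
Start with $\mathcal C_0=\{1\}\subset G_k$. Given a finite set $\mathcal C_m\subset G_{l_m}$, choose $l_{m+1}$ with $\ker(G_{l_{m+1}}\to G_{l_m})\ne1$. By Lemma \ref{lem:ito}, each element of $\mathcal C_m$ has two lifts lying in different double cosets. Let $\mathcal C_{m+1}$ consist of these lifts, and put $\mathcal C=\varprojlim\mathcal C_m$.

Let $K_m\subset\mathcal C_m$ be the image of $K$, and give $1\in K_0$ the coefficient $1$. Suppose $z\in K_m$ has coefficient $c$. If $z$ has one lift in $K_{m+1}$, give it the coefficient $c$. If it has two, give them $2c$ and $-c$. This defines $a_K$, and no coefficient vanishes in $\BF$.
\end{proof}

The following fact is classical.

\begin{Lemma}\label{lem:types}
The Cantor set has $2^{\aleph_0}$ pairwise non-homeomorphic closed subsets.
\end{Lemma}

\begin{proof}
For $m\ge1$, form $Z_m$ by identifying a point of a Cantor set with the top point of the ordinal space $[0,\omega^m]$. For an infinite set $J$ of positive integers, let $K_J$ be the one-point compactification of $\bigsqcup_{m\in J}Z_m$. It is compact, metrizable and zero-dimensional, so it embeds in the Cantor set. Moreover, $m\in J$ if and only if some point of the perfect kernel of $K_J$ is a limit of points of Cantor--Bendixson rank $m-1$ but not of points of rank $m$.
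\end{proof}

\section{Some Algebraic Lemmas, Part 2}\label{sec:alg2}

Write $N^K$ for the pseudo-collar of Proposition \ref{prop:cup} with $a=a_K$. We shall recover the homeomorphism type of $K$ from the end of $N^K$ together with one choice from a countable set. Tensor products in this section are over $\BF$.

\begin{Lemma}\label{lem:line}
Let $T$ be a direct sum of lines over $\BF$, and let $g$ be a linear automorphism permuting the lines. Assume that $\operatorname{char}\BF=0$, or that $g$ has finite order prime to $\operatorname{char}\BF$. Let $\kappa$ be the projection of $T\otimes T$ onto the sum of the lines $L\otimes L'$ with $L\ne L'$. Suppose that
\[
f(g)u=0\qquad\text{and}\qquad\kappa(u\otimes u)\in h(g)(T\otimes T).
\]
Then $u=\sum_\mu u_\mu$, summed over the roots of $f$, where $gu_\mu=\mu u_\mu$ and each $u_\mu$ lies in one of the lines.
\end{Lemma}

\begin{proof}
The decomposition into eigenvectors exists by Lemma \ref{lem:data}(a). Fix $\mu$. By the same condition, $t-\mu^2$ divides $h$, and every term $u_\nu\otimes u_{\nu'}$ other than $u_\mu\otimes u_\mu$ lies in the image of $g-\mu^2$. So $z=\kappa(u_\mu\otimes u_\mu)$ lies in both the image and the kernel of $g-\mu^2$.

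The lines in which $z$ has a non-zero component form a finite $g$-invariant set. Their span $E$ is a direct summand of the $\cyc g$-module $T\otimes T$, so $z\in(g-\mu^2)E$. Now $g$ is semisimple on $E$. In characteristic $0$ this is because a power of it is diagonal and invertible, and in the other case it is Maschke's theorem. Hence $z=0$, so $u_\mu$ cannot have components in two different lines.
\end{proof}

By Lemma \ref{lem:data}(b), $g\mapsto\lambda$ defines a one-dimensional representation $\BF_\lambda$ of $\cyc g\le G_k$. Let
\[
T_0=\BF G_k\otimes_{\BF\cyc g}\BF_\lambda,\qquad e=1\otimes1 .
\]

\begin{Definition}
Let $N^*$ be a pseudo-collar, with limit group $\CG^*$. A \textbf{marking} of $N^*$ consists of a continuous epimorphism $\CG^*\to G_k$ and two classes in $H^2_\infty(N^*;T_0)$. The \textbf{standard marking} of $N^K$ consists of the projection $\CG\to G_k$ and the classes $\st(e,0)$ and $\st(0,e)$.
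\end{Definition}

\begin{Lemma}\label{lem:countable}
A pseudo-collar has only countably many markings.
\end{Lemma}

\begin{proof}
A continuous homomorphism $\CG^*\to G_k$ factors through one of the finitely generated groups $G_j^*$, so there are countably many. For each of them $H^2_\infty(N^*;T_0)$ is countable, since $T_0$ is countable and each $N_j^*$ has the homotopy type of a finite complex.
\end{proof}

\begin{Proposition}[Rigidity]\label{prop:rigid}
Suppose that there are equivalences of $N^K$ and $N^{K'}$ with $N^*$ which carry the two standard markings to the same marking. Then $K$ and $K'$ are homeomorphic.
\end{Proposition}

\begin{proof}
Transport everything to $N^*$. We then have one epimorphism $\CG^*\to G_k$ and two systems
\[
(g,K,a,\ev,\st,\res),\qquad(g',K',a',\ev',\st',\res')
\]
satisfying Proposition \ref{prop:cup} for the same functor $H^*_\infty(N^*;-)$. The elements $g$ and $g'$ agree in $G_k$, the sets $K$ and $K'$ map to $1\in G_k$, and $\st$ agrees with $\st'$ on $(e,0)$ and $(0,e)$.

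Let $H$ range over the quotients of $\CG^*$ through which the map to $G_k$ factors. Let $K_H$ be the finite set of double cosets of $\cyc g$ in $H$ which meet the image of $K$. Define $K'_H$ in the same way, using $g'$ and $K'$. By Lemma \ref{lem:cantor} there are homeomorphisms
\begin{equation}\label{eq:limit}
K\cong\varprojlim K_H,\qquad K'\cong\varprojlim K'_H .
\end{equation}

For a given $H$, put $T=\BF H\otimes_{\BF\cyc{g'}}\BF_\lambda$, with generator $e'$. This is a sum of lines indexed by $H/\cyc{g'}$, and the map $T\to T_0$ sending $e'$ to $e$ is injective on each line. For a double coset $D$ of $\cyc{g'}$, let $\kappa_D$ be the projection of $T\otimes T$ onto the span of the vectors $\alpha e'\otimes\beta e'$ with $\alpha^{-1}\beta\in D$. It is a map of $H$-modules, as is the projection $\kappa$ of Lemma \ref{lem:line}. Put
\[
x=\st'(e',0),\qquad y=\st'(0,e').
\]
By Proposition \ref{prop:cup}(2), the images of $x\cup x$, $y\cup y$ and $x\cup y$ under $\res'$ are
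\[
(2e'\otimes e',0,0),\qquad(0,2e'\otimes e',0),\qquad(0,0,e'\otimes a'e').
\]
So Proposition \ref{prop:cup}(3) gives
\begin{gather}
\kappa_*(x\cup x)=\kappa_*(y\cup y)=0,\label{eq:diag}\\
(\kappa_D)_*(x\cup y)=0\quad\text{for all }D\notin K'_H.\label{eq:off}
\end{gather}
We now examine these equations with the unprimed maps.

\smallskip\noindent\emph{Step 1. There are $\gamma,\delta\in\ker(H\to G_k)$ such that $\ev(x)=(\gamma e',0)$ and $\ev(y)=(0,\delta e')$, and both $\gamma e'$ and $\delta e'$ are eigenvectors of $g$.}

Let $u$ be any of the four coordinates of $\ev(x)$ and $\ev(y)$. Applying $\res$ to \eqref{eq:diag} gives $\kappa(2u\otimes u)\in h(g)(T\otimes T)$. By Lemmas \ref{lem:data}(c) and \ref{lem:line}, each $u_\mu$ lies in one line. So $u_\mu=0$ whenever its image in $T_0$ is zero. Since the markings agree, $\ev(x)$ and $\ev(y)$ map to $(e,0)$ and $(0,e)$. Thus two of the four coordinates vanish. Each of the other two is a $\lambda$-eigenvector of the form $c\gamma e'$, with $c\in\BF$ and $\gamma\in H$, which maps to $e$. The image of $\gamma$ in $G_k$ is then a power of $g'$. Multiplying $\gamma$ on the right by a power of $g'$, and adjusting $c$, we make this image trivial. This forces $c=1$.

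\smallskip\noindent\emph{Step 2. The formula $\Psi_H(\cyc gz\cyc g)=\cyc{g'}\gamma^{-1}z\delta\cyc{g'}$ defines bijections of sets of double cosets, compatible as $H$ varies.}

Since $g$ preserves the line of $\gamma e'$, we have $\gamma^{-1}g\gamma=(g')^m$ for some $m$. In $G_k$ this reads $g=g^m$. By Lemma \ref{lem:data}(c), either $m=1$, or $m\equiv1\pmod q$ and $g'$ has $q$-power order in $H$. In both cases $\gamma^{-1}\cyc g\gamma=\cyc{g'}$. The same holds for $\delta$, so $\Psi_H$ is a bijection. It depends only on the lines containing $\gamma e'$ and $\delta e'$. Compatibility therefore follows from the naturality of $\ev$ and $\st'$.

\smallskip\noindent\emph{Step 3. $\Psi_H(K_H)\subset K'_H$.}

The sets $K_H$ map onto one another, so it suffices to treat a cofinal family of quotients $H$. We use those which Lemma \ref{lem:cantor} provides for the unprimed system. Then $a=\sum c_zz$ in $\BF H$, with one term for each element of $K_H$ and with all $c_z\neq0$. By Step 1, the third coordinate of $\res(x\cup y)$ is represented by
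\[
\sum_z c_z\,\gamma e'\otimes z\delta e' .
\]
Fix $z$ and put $D=\Psi_H(\cyc gz\cyc g)$. Since $\Psi_H$ is injective, $\kappa_D$ picks out exactly the term indexed by $z$. If $D\notin K'_H$, then by \eqref{eq:off} this term lies in $h(g)(T\otimes T)$. As $\gamma$, $z$ and $\delta$ are trivial in $G_k$, it follows that $e\otimes e\in h(g)(T_0\otimes T_0)$. This is impossible, because the line of $e\otimes e$ is a direct summand of the $\cyc g$-module $T_0\otimes T_0$ on which $h(g)$ acts as $h(\lambda^2)=0$.

\smallskip
Interchanging the two systems shows that $|K'_H|\le|K_H|$. So the $\Psi_H$ restrict to compatible bijections $K_H\to K'_H$, and \eqref{eq:limit} finishes the proof.
\end{proof}

\section{Some Algebraic Lemmas, Part 3}\label{sec:alg3}

The preceding argument needs infinitely many non-trivial kernels, and it needs $n\ge6$. For a single cobordism, and for $n=5$, we use a numerical invariant instead.

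\begin{Definition}
The \textbf{size} of a finite based free $\BZ H$-chain complex is its total rank plus the sum of the absolute values of all integer coefficients in its boundary matrices. The \textbf{complexity} $c(C)$ is the least size of a complex chain homotopy equivalent to $C$.
\end{Definition}

Changing coefficients along a group homomorphism does not increase size. In particular, complexity is unchanged by isomorphisms of $H$.

We use von Neumann dimension and the Fuglede--Kadison determinant $\det$ of operators between Hilbert modules over $H$ \cite[Chapters 1 and 3]{Luck}. The determinant is unchanged when an operator is regarded as a map from the orthogonal complement of its kernel to the closure of its image. For injective operators with dense image, it is multiplicative under composition and on block triangular matrices \cite[Theorem 3.14 and Lemma 3.15]{Luck}. Elek and Szab\'o \cite{ES} proved that $\det E\ge1$ for every matrix $E$ over $\BZ H$ when $H$ is sofic. This is our only use of soficity. Matrices act on columns.

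\begin{Lemma}\label{lem:size}
Let $L$ be a quotient of the free group $F$ on $t_1,\dots,t_r$. Consider one of the following classes of homomorphisms $L\to H$:
\begin{enumerate}
\item[(a)] all non-trivial homomorphisms, assuming that $L$ is perfect;
\item[(b)] all non-trivial homomorphisms to sofic groups.
\end{enumerate}
There are an $r\times r$ matrix $\Theta$ over $\BZ F$, whose augmentation is the identity matrix, and a function $\psi(m)\to\infty$, with the following property. Given a homomorphism in the class, let $D(m)$ be the $\BZ H$-complex concentrated in degrees $3$ and $2$ with differential $\Theta_m=\Theta^{\oplus m}$. If $D(m)$ is a homotopy retract of a finite free complex $C$, then $c(C)\ge\psi(m)$.
\end{Lemma}

\begin{proof}
We may assume that $C$ has size $s=c(C)$. Let $i:D(m)\to C$ and $p:C\to D(m)$ be chain maps with $pi\simeq1$, so that $p_2i_2=1+\Theta_m\beta$ for some matrix $\beta$ over $\BZ H$.

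(a) The augmentation ideal $J$ of $\BZ L$ satisfies $J=J^2$, and the elements $t_l-1$ generate it as a left ideal. So the column $z=(t_l-1)_l$ satisfies $z=Xz$ for a matrix $X$ with entries in $J$. Lift these entries to the augmentation ideal of $\BZ F$, and put $\Theta=1-X$.

The kernel of $z:\ell^2(H)\to\ell^2(H)^r$ consists of the vectors fixed by the non-trivial image of $L$, so it has dimension at most $1/2$. Since $\Theta z=0$, the kernel of $\Theta$ has dimension at least $1/2$. So does its cokernel, as $\Theta$ is square. Now $p_2$ maps $C_2$ onto the cokernel of $\Theta_m$, whence $s\ge m/2$.

(b) Let $\Theta$ be diagonal with entries $2-t_l$. It has a bounded inverse. The determinant of $2-t_l$ is $(2^d-1)^{1/d}$ if $t_l$ has finite order $d$ in $H$, and is $2$ otherwise. Some $t_l$ is non-trivial in $H$, so $\det\Theta_m\ge3^{m/2}$.

Let $A:C_3\to C_2$ be the differential. The identities $i_2\Theta_m=Ai_3$ and $p_2A=\Theta_mp_3$ give
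\[
E:=\begin{pmatrix}A&i_2\\p_3&\beta\end{pmatrix}
=\begin{pmatrix}1&0\\\Theta_m^{-1}p_2&1\end{pmatrix}
\begin{pmatrix}A&0\\0&-\Theta_m^{-1}\end{pmatrix}
\begin{pmatrix}1&i_3\Theta_m^{-1}\\0&1\end{pmatrix}.
\]
Pass to Hilbert completions. Then $E$ vanishes on $\ker A$, and its first coordinate takes values in $\overline{\operatorname{im}A}$. So we may replace the source and target of $A$ by $(\ker A)^\perp$ and $\overline{\operatorname{im}A}$, composing $i_3$ with the orthogonal projection, without changing $\det E$ or $\det A$. Multiplicativity now gives $\det E=\det A/\det\Theta_m$. Since $E$ is a matrix over $\BZ H$, we conclude that $\det A\ge3^{m/2}$. The norm and the rank of $A$ are both at most $s$, so $s^s\ge3^{m/2}$.
\end{proof}

\section{Manifold Topology}\label{sec:top}

We first realize the complexes $D(m)$ by patterns, for any $n\ge5$. Start with an orientable 1-handlebody $\Gamma$ with group $F$, and take its boundary connected sum with $rm$ copies of $\BS^2\times D^{n-2}$. In the boundary, tube together disjoint parallel copies of these 2-spheres as prescribed by $\Theta_m$. The resulting spheres are disjoint and have trivial normal bundles. Attaching 3-handles along them gives a pattern $Y_m$ with $C_*(Y_m)=C_*(\Gamma)\oplus D(m)$.

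Graft $Y_m$ onto a pseudo-collar $N$ along some $\phi:F\to\ker(\CG\to G_0)$, with no relations. Over $\BZ G_0$ the matrix $\Theta$ is the identity, so the result $N'$ has the same boundary and tower as $N$. For every quotient $H$ of $G_j$, Proposition \ref{prop:graft} shows that the composite
\[
D(m)\to C_*(Y_m;\BZ H)\to C_*(N_j';\BZ H)\to C_*(U_j,N_j;\BZ H)\simeq D(m)
\]
is homotopic to the identity. Hence
\begin{equation}\label{eq:lower}
c(C(N';H))\ge\psi(m)
\end{equation}
whenever $F\to H$ comes from a homomorphism in the chosen class of Lemma \ref{lem:size}.

\begin{Restate}{thm:cob}
Let $M^n$ be closed, $n\ge5$, and let $\Phi:G\to\pi_1(M)$ be an epimorphism with $G$ finitely presented and with perfect kernel $S\ne1$. Suppose that $S$ contains a non-trivial finitely generated perfect subgroup, or that $G$ is sofic. If one 1-sided s-cobordism on $M$ realizes $\Phi$, then infinitely many do, no two of which have homotopy equivalent boundaries $M_-$. This is the case whenever $\Phi$ splits and $S$ is superperfect.
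\end{Restate}

\begin{proof}
Extend the given cobordism by products to a pseudo-collar, so that $\CG=G$. Let $L\le S$ be a non-trivial finitely generated subgroup, perfect in the first case. Graft $Y_m$ along $F\to L$ and keep the first cobordism of the result. It is a 1-sided s-cobordism on $M$ realizing $\Phi$. By \eqref{eq:lower} with $H=G$, the chain complex of the universal cover of its right-hand boundary has complexity at least $\psi(m)$. This complexity is a finite homotopy invariant, so infinitely many homotopy types occur. The last sentence follows from Lemma \ref{lem:exist}.
\end{proof}

\begin{Restate}{thm:main}
Let $N^{n+1}$, $n\ge6$, be any pseudo-collar whose tower is not stable. Then there are $2^{\aleph_0}$ pseudo-collars with the same boundary and the same tower as $N$, no two of which are properly homotopy equivalent at infinity. The same holds for $n=5$ if every $P_j$ is finitely generated, or if every $G_j$ is sofic.
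\end{Restate}

\begin{proof}
Let $n\ge6$. By Lemma \ref{lem:types}, choose $2^{\aleph_0}$ pairwise non-homeomorphic non-empty closed sets $K\subset\mathcal C$. Each $N^K$ has the same boundary and tower as $N$. If $N^K$ is equivalent to a given $N^*$, a choice of equivalence gives a marking of $N^*$. By Proposition \ref{prop:rigid}, different sets in our family give different markings. By Lemma \ref{lem:countable}, each equivalence class therefore contains $N^K$ for only countably many of these $K$. So there are $2^{\aleph_0}$ classes.

Now let $n=5$. In the sofic case we consider only sofic quotients $H$ of $\CG$, and in the other case we consider all quotients. The set of values
\[
\Lambda(N)=\{c(C(N;H))\}_H
\]
is an invariant of equivalence. Say that $H$ has \emph{level} $j$ if $j$ is least such that $\CG\to H$ factors through $G_j$. The values coming from level $j$ are bounded by the size of a cellular $\BZ G_j$-chain complex of $M_j$.

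For each $j$ with $P_j\ne1$, choose a finitely generated subgroup $L_j\le P_j$ whose normal closure in $G_j$ is $P_j$. This is possible because $G_j$ and $G_{j-1}$ are finitely presented. If the kernels are finitely generated, take $L_j=P_j$. Every quotient of level $j$ is non-trivial on $L_j$. Lift generators of $L_j$ to $\CG$, and graft the corresponding $Y_m$ onto the pseudo-collar $N_{j-1}$. This leaves $W_1,\dots,W_{j-1}$ unchanged. By \eqref{eq:lower}, for large $m$ it makes all of the values at level $j$ exceed any given number.

We treat these indices $j$ in increasing order, with two options at each. On reaching $j$ we have finitely many pseudo-collars, and a number $b$ which bounds the values at level $0$ and all intervals chosen so far. Option $0$ is to graft with $m$ so large that the values at level $j$ exceed $b$. For our finitely many pseudo-collars they then lie in a bounded interval $I_{j,0}=(b,b']$. Option $1$ is to graft instead with $m$ so large that they exceed $b'$. They then lie in a bounded interval $I_{j,1}=(b',b'']$.

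Each cobordism is altered only finitely often, so every infinite sequence of options defines a pseudo-collar with the given boundary and tower. The intervals are pairwise disjoint, $G_j$ itself has level $j$, and later grafts do not change $M_j$. So $\Lambda$ meets $I_{j,\epsilon}$ exactly when option $\epsilon$ was taken at $j$. Thus the $2^{\aleph_0}$ sequences give pairwise inequivalent pseudo-collars.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
Apply Lemma \ref{lem:exist} repeatedly to build one pseudo-collar with the given tower, and then apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $X$ be a closed orientable 3-manifold. Attach an orientable 1-handle to $X\times I$. By a theorem of Myers \cite{Myers}, the loop $\BS^1\times\{*\}$ in the new boundary $X\#(\BS^1\times\BS^2)$ is homotopic to a knot with hyperbolic complement. Attaching a 2-handle along this knot, with any framing, gives a 1-sided h-cobordism $(W,X,X_-)$. By Thurston's Dehn surgery theorem and Mostow rigidity, large framings give hyperbolic manifolds $X_-$ with infinitely many different fundamental groups. Choose one with $\pi_1(X_-)\not\cong\pi_1(X)$, so that the kernel is non-trivial. Starting from $T^3$ and iterating gives $N$ for $n=3$. For $n=4$ take the product with $\BS^1$. In both cases every $M_j$ is aspherical.

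Let $N'$ be a pseudo-collar on $T^n$ with the same tower. Asphericity gives maps $\theta_j:M_j'\to M_j$ which induce the given isomorphisms on $\pi_1$ and commute up to homotopy with the maps to $T^n$. The latter are homology equivalences. So $\theta_j$ has degree $\pm1$, and $\chi(M_j')=\chi(M_j)$.

The surgery kernels of $\theta_j$ vanish in degrees at most $1$, and by duality in degrees at least $n-1$. For $n=4$ the remaining kernel is stably free \cite[Chapter 2]{Wall}, of rank $\chi(M_j')-\chi(M_j)=0$. It vanishes by Kaplansky's theorem that integral group rings are stably finite. So every $\theta_j$ is a homotopy equivalence, and all cross-sections and cobordisms of $N$ and $N'$ are aspherical. Maps in both directions, and homotopies of their composites to the identities, can now be constructed on the base rays, then on the cross-sections, and then on the cobordisms. They preserve the decompositions, so they are proper.
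\end{proof}

\begin{Remark}
We do not know whether the alternative hypotheses of finite generation and soficity can be removed from Theorem \ref{thm:cob}, or from the case $n=5$ of Theorem \ref{thm:main}. A counterexample to the inequality $\det E\ge1$ for general groups has been announced \cite{Det}, so a different argument would be needed. For $n\ge6$, Theorem \ref{thm:main} does not depend on Section \ref{sec:alg3}.
\end{Remark}

\end{document}
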